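\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\plog}{\mathrm{polylog}(n)}
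\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Graph Matrices: Exact Norm Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the spectral norm of every graph matrix on $G(n,1/2)$ up to a factor of $1+o(1)$. Ahn, Medarametla, and Potechin found the power of $n$ in this norm, and Xu, Fu, Qiao, and Tao recently found the power of $\log n$. We show that the remaining factor converges, and we identify the limit. If every component of the shape meets its left or right side, the limit is a positive constant. It is the largest norm in an explicit family of operators that do not depend on $n$, and it can be computed to any accuracy. For the other shapes, the limit is such a constant times the absolute value of a product of Hermite polynomials in independent Gaussians. The operator formula also holds for linear combinations of shapes of the first kind, with coefficients of either sign.
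\end{abstract}

\section{Introduction}

\subsection{Background on norm bounds for graph matrices}

A graph matrix $M_\alpha$ is a random matrix whose entries are polynomials in the edges of a random graph. The polynomials are specified by a fixed graph $\alpha$, called the shape. These matrices are a basic tool for analyzing the Sum-of-Squares hierarchy on random inputs \cite{BHKKMP}. Write $|\alpha|$ for the number of vertices of $\alpha$, $h$ for the number of isolated middle vertices, and $s$ for the minimum size of a vertex separator between the two sides. The following is known.
\begin{enumerate}
\item For general shapes:
\begin{enumerate}
\item Ahn, Medarametla, and Potechin \cite{AMP} proved that $\norm{M_\alpha}\le n^{(|\alpha|+h-s)/2}\,\plog$ with high probability. Other proofs and extensions appear in \cite{RT,TW,BLNvH}.
\item Xu, Fu, Qiao, and Tao \cite{XFQT} proved that $\E\norm{M_\alpha}=\Theta\big(n^{(|\alpha|+h-s)/2}(\log n)^{a/2}\big)$, where $a$ is the integer in Definition~\ref{def:sep}. This settled \cite[Conjecture 31]{BDLNR} and is the closest earlier result. It determines the norm up to a constant factor that depends on $\alpha$.
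\end{enumerate}
\item For particular shapes:
\begin{enumerate}
\item Cai and Potechin \cite{CP} found the limiting singular value distribution of the Z-shaped graph matrix.
\item Potechin and Xu \cite{PX} found the leading constant for a family of $n\times n$ graph matrices and for their linear combinations. They used it to determine the Lov\'asz theta function of $G(n,1/2)$ asymptotically.
\end{enumerate}
\end{enumerate}

\subsection{Our results}

We find the leading constant for all shapes. Call a shape \emph{anchored} if each of its connected components contains a left or a right vertex.

\begin{theorem}[Informal]
For every anchored shape $\alpha$ there is an explicit constant $c(\alpha)>0$ such that, with high probability,
\[
\norm{M_\alpha}=(c(\alpha)+o(1))\,n^{(|\alpha|-s)/2}(\log n)^{a/2}.
\]
\end{theorem}

The formal statement is Theorem~\ref{thm:main}, which covers linear combinations too. Theorem~\ref{thm:all} gives the limit law for arbitrary shapes. The constant is not always the edge of the limiting spectrum, even when $a=0$; see Example~\ref{ex:clique}.

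\subsection{Ideas taken from earlier work}

Cutting a shape into left, middle, and right parts at minimum separators comes from \cite{BHKKMP}. Expanding products by intersection patterns is standard in this area \cite{AMP,PX}. The role of the components that hang from a separator was identified in \cite{XFQT}. The Gaussian and Hermite behavior of subgraph sums is due to Janson \cite{Janson}; see \cite{JP} for rooted versions. Creation and annihilation operators are used for matrix concentration in \cite{BKNPW}.

Our Proposition~\ref{prop:upper} is a random matrix analogue of Haagerup's inequality \cite{Haagerup}, in the form given by Buchholz \cite{Buchholz}. Applying such an inequality to high powers is a familiar way to remove its loss; see for instance \cite{MdlS}. The count in Lemma~\ref{lem:count} is a variant of a lemma of Fomin and Villanger \cite{FV}. The only earlier norm bound that our proof uses is that of \cite{AMP}.

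\subsection{Notation}

The input is a family of independent uniform signs $\chi_e$, indexed by the pairs $e\subset[n]$. We write $\chi_F=\prod_{e\in F}\chi_e$ and $\ell=\sqrt{\log n}$, with the natural logarithm. Tuples have distinct entries. Everything other than $n$ is fixed as $n\to\infty$, and implicit constants may depend on it. We use $\norm{\cdot}$ for operator norms and $|\cdot|$ for Euclidean and Frobenius norms.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. A random scalar or vector $R$ is \emph{negligible} if it is a polynomial of bounded degree in the signs and $\E|R|^2=O(1/n)$. We write $R\simeq R'$ if $R-R'$ is negligible. By hypercontractivity \cite[Chapter 9]{OD}, a negligible $R$ has $\E|R|^p=O(n^{-p/2})$ for every $p$. Hence $|R|\le n^{-1/3}$ w.o.p.

\section{The limiting operator and the main theorem}\label{sec:def}

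\subsection{Motivating examples}

Consider first the Wigner matrix $(\chi_{\{i,j\}})/\sqrt n$. Fix an index $x$. Let $v_j$ be the normalized vector whose $i$-th entry sums $\chi_F$ over all paths $F$ of length $j$ from $i$ to $x$. These vectors are nearly orthonormal, and the matrix sends $v_j$ to about $v_{j+1}+v_{j-1}$. So it acts on paths by adding or removing an edge, and this operator has norm $2$.

Consider next the diagonal matrix with entries $\sum_j\chi_{\{x,j\}}/\sqrt n$. Its norm is about $\sqrt{2\log n}$, and this value is attained at an exceptional index $x$.

A general shape combines the two effects. We will pin a bounded number of indices, record the exceptional sums attached to them, and let the matrix act on graphs that end at the pins.

\subsection{Shapes, stems, and pendants}

\begin{definition}[Shapes and graph matrices \cite{AMP}]
A \emph{shape} $\alpha$ is a finite simple graph with two tuples $U_\alpha,V_\alpha$ of \emph{left} and \emph{right} vertices. The tuples may overlap or be empty. All other vertices are \emph{middle} vertices, and $\alpha$ is \emph{proper} if none of them is isolated. For tuples $A,B$ from $[n]$,
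\[
M_\alpha(A,B)=\sum_{\substack{\phi:V(\alpha)\to[n]\text{ injective}\\ \phi(U_\alpha)=A,\ \phi(V_\alpha)=B}}\chi_{\phi(E(\alpha))}.
\]
\end{definition}

Isomorphisms of shapes must preserve both tuples, and we identify isomorphic shapes. The transpose $\alpha^\top$ swaps the tuples. The composition $\beta\circ\gamma$ glues $V_\beta$ to $U_\gamma$ and deletes both copies of any doubled edge.

\begin{definition}[Separators]\label{def:sep}
A \emph{separator} of $\alpha$ is a set of vertices that meets every path from $U_\alpha$ to $V_\alpha$, including paths of length $0$. Let $s(\alpha)$ be the minimum size of a separator. For a minimum separator $S$, a component of $\alpha-S$ is \emph{left} if it meets $U_\alpha$, \emph{right} if it meets $V_\alpha$, and \emph{hanging} otherwise. Let $a(S)$ be the number of hanging components adjacent to $S$, and let $a(\alpha)=\max_S a(S)$. For proper $\alpha$ we put
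\[
\hM_\alpha=n^{-(|\alpha|-s(\alpha))/2}M_\alpha .
\]
\end{definition}

By \cite[Theorem 6.1]{AMP}, every proper $\alpha$ has a constant $C$ such that $\norm{\hM_\alpha}\le C\log^C(n/\eps)$ with probability at least $1-\eps$, for all $0<\eps<1$. Integrating the tail gives
\begin{equation}\label{eq:rough}
\E\norm{\hM_\alpha}^p\le\plog\qquad\text{for every fixed }p.
\end{equation}

\begin{definition}[Stems and pendants]
We refer to the right vertices of a shape as its \emph{pins}, and we number them $1,\dots,k$.
\begin{enumerate}
\item A \emph{stem} is a shape $\sigma$ with no edges between pins, in which every vertex is the end of a path that starts in $U_\sigma$ and has no pin except possibly its last vertex. The stem is \emph{linked} if there are $k$ disjoint paths from $U_\sigma$ to the pins.
\item A proper shape $\delta$ is \emph{diagonal} if $U_\delta=V_\delta$. A \emph{pendant} is a diagonal shape $\tau$ with no edges between pins, whose middle vertices induce a nonempty connected graph. Let $J(\tau)\subseteq[k]$ be the set of pins with a neighbor in $\tau$.
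\item A shape is \emph{standard} if it equals $\sigma\circ\delta$ for a stem $\sigma$ and an anchored diagonal shape $\delta$. The two factors are then unique. The \emph{order} of the shape is $a(\delta)$.
\end{enumerate}
\end{definition}

Thus an anchored diagonal shape $\delta$ consists of some edges between pins, together with $a(\delta)$ pendants that have $J(\tau)\neq\emptyset$.

Let $S$ be a minimum separator of a proper shape $\beta$, listed in any order. Then
\[
\beta=\lambda_S\circ\delta_S\circ\rho_S^\top .
\]
Here $\lambda_S$ consists of $S$, the left components, and the edges that meet them. Its left tuple is $U_\beta$ and its pins are $S$. The shape $\rho_S$ is built in the same way from the right components, and its left tuple is $V_\beta$. The diagonal shape $\delta_S$ contains $S$, the hanging components, and the remaining edges. By Menger's theorem, $\lambda_S$ and $\rho_S$ are linked stems. Also, $\beta$ is anchored if and only if $\delta_S$ is.

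\subsection{Definition of the limiting operator}

Let $\inp{\gamma}{\gamma'}$ be the number of isomorphisms from $\gamma$ to $\gamma'$. Let $\cH_{r,k}$ be the Hilbert space with this inner product spanned by the stems with $r$ left vertices and $k$ pins.

\begin{definition}[Adding and peeling a stem]
For a stem $\lambda$, let $L_\lambda\eta=\lambda\circ\eta$. A \emph{peeling} of $\lambda$ from a shape $\gamma$ is an injective map $\phi:V(\lambda)\to V(\gamma)$ that sends $U_\lambda$ to $U_\gamma$, edges to edges, and every non-pin to a non-pin of the same degree. We obtain $\gamma/\phi$ by deleting the images of the non-pins and taking $\phi(V_\lambda)$ as the new left tuple.
\end{definition}

\begin{lemma}\label{lem:peel}
For every peeling $\phi$ of $\lambda$ from $\gamma$, the set $\phi(V_\lambda)$ is a separator of $\gamma$. The map $L_\lambda:\cH_{|V_\lambda|,k}\to\cH_{|U_\lambda|,k}$ is bounded, and $L_\lambda^*\gamma=\sum_\phi\gamma/\phi$, where the sum is over peelings.
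\end{lemma}
\begin{proof}
The deleted set contains $U_\gamma\setminus\phi(V_\lambda)$ and no pin, and all its outside neighbors lie in $\phi(V_\lambda)$. So every path from $U_\gamma$ to a surviving vertex meets $\phi(V_\lambda)$. This proves the first claim. By keeping the part of such a path after its last meeting, we see that $\gamma/\phi$ is a stem if $\gamma$ is. By concatenating paths, we see that $\lambda\circ\eta$ is a stem if $\eta$ is.

An isomorphism $\lambda\circ\eta\to\gamma$ is the same thing as a peeling $\phi$ together with an isomorphism $\eta\to\gamma/\phi$. This gives the adjoint. There are at most $C=|\lambda|^{|\lambda|}$ peelings, since we can build one outward from $U_\lambda$, each time choosing a neighbor of a vertex of degree less than $|\lambda|$. So every compression of $L_\lambda^*L_\lambda$ to finitely many stems is self-adjoint and has a nonnegative matrix with column sums at most $C$. Hence $\norm{L_\lambda}^2\le C$.
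\end{proof}

\begin{definition}[Environments]
An \emph{environment} $z$ on $k$ pins gives a sign $z_{ij}$ to each pair of pins and a real number $z_\tau$ to each anchored pendant with $k$ pins, subject to
\begin{equation}\label{eq:K}
\sum_{\tau:\,J(\tau)\subseteq J}\frac{z_\tau^2}{|\Aut\tau|}\le 2|J|\qquad\text{for all }J\subseteq[k].
\end{equation}
Let $\cK_k$ be the set of environments. For an anchored diagonal shape $\delta$ with $k$ pins, let $z^\delta$ be the product of the $z_{ij}$ over its edges between pins and the $z_\tau$ over its pendants.
\end{definition}

Now let $\delta$ be an anchored diagonal shape with $r$ pins, and let $z\in\cK_k$. For a stem $\eta\in\cH_{r,k}$, the shape $\delta\circ\eta$ is standard, say $\delta\circ\eta=\eta'\circ\delta'$. We define
\[
D_\delta(z)\,\eta=\begin{cases}z^{\delta'}\eta'&\text{if every pendant of $\delta$ is attached only to pins of $\eta$,}\\0&\text{otherwise.}\end{cases}
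\]
In other words, $D_\delta(z)$ toggles some edges among the left vertices of $\eta$ and multiplies by a scalar. The toggled pairs and the scalar depend on $\eta$ only through which left vertices are which pins. So $D_\delta(z)$ is bounded and self-adjoint.

A \emph{combination} is a finite sum $Q=\sum_\beta w_\beta\,\beta$ of distinct anchored shapes with nonzero real coefficients, all with the same $|U_\beta|$ and the same $|V_\beta|$. We put $\hM_Q=\sum w_\beta\hM_\beta$, $s(Q)=\max s(\beta)$, and $a(Q)=\max a(\beta)$.

\begin{mdframed}
\begin{definition}[The limiting operator]
For an integer $b\ge a(Q)$ and $z\in\cK_k$, define the following operator on stems with $k$ pins:
\[
T^b_Q(z)=\sum_\beta w_\beta\sum_{S:\,a(S)=b}L_{\lambda_S}\,D_{\delta_S}(z)\,L_{\rho_S}^* .
\]
Here $S$ ranges over the minimum separators of $\beta$. We set
\[
c(Q)=\max_{0\le k\le s(Q)}\ \max_{z\in\cK_k}\ \norm{T^{a(Q)}_Q(z)}.
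\]
\end{definition}
\end{mdframed}

The summands do not depend on how $S$ is ordered, and $T^b_{Q^\top}(z)=T^b_Q(z)^*$. Only finitely many coordinates of $z$ are involved, so the maximum is attained.

\subsection{Norm asymptotics for graph matrices}

\begin{mdframed}
\begin{theorem}\label{thm:main}
For every nonzero combination $Q$ we have $c(Q)>0$, and
\[
\frac{\norm{\hM_Q}}{(\log n)^{a(Q)/2}}\longrightarrow c(Q)
\]
in probability and in $L^p$ for every $p<\infty$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $\alpha$ be any shape, and let $\alpha_0$ be the union of its components that meet $U_\alpha\cup V_\alpha$. Suppose that the other components are $h$ isolated vertices and $m_\tau$ copies of each connected graph $\tau$ with at least one edge. Then
\[
\frac{\norm{M_\alpha}}{n^{(|\alpha|+h-s(\alpha))/2}(\log n)^{a(\alpha)/2}}\longrightarrow c(\alpha_0)\prod_\tau|\Aut\tau|^{m_\tau/2}\,\big|\mathrm{He}_{m_\tau}(\xi_\tau)\big|
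\]
in distribution and with all moments. Here the $\xi_\tau$ are independent standard Gaussians and the $\mathrm{He}_m$ are the monic Hermite polynomials for that law.
\end{theorem}
\end{mdframed}

\subsection{Examples}

Below, $\iota$ denotes a stem with $U_\iota=V_\iota$ and no other vertices.

\begin{example}[An edge with a leaf]
Let $U_\alpha=(u)$ and $V_\alpha=(v)$, with edges $uv$ and $uw$. This shape occurs in the triangle counter of \cite{AMP}. Only $S=\{u\}$ has $a(S)=1$. Thus $T=D_\tau(z)L^*$, where $\tau$ is a leaf and $L$ is the isometry that adds an edge. Since $z_\tau^2\le2$, we get $\norm{M_\alpha}=(1+o(1))\,n\sqrt{2\log n}$.
\end{example}

\begin{example}[A joint constraint]
Let $U_\alpha=V_\alpha=(u_1,u_2)$, with a leaf at each $u_i$ and one common neighbor. Then $c(\alpha)$ is the maximum of $z_1z_2z_3$ subject to $z_1^2,z_2^2\le2$ and $z_1^2+z_2^2+z_3^2\le4$. Hence $\norm{M_\alpha}=(1+o(1))(\frac43n\log n)^{3/2}$.
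\end{example}

\begin{example}[The Z-shape]
Let $U_\alpha=(u_1,u_2)$ and $V_\alpha=(v_1,v_2)$, with edges $u_1v_1,u_2v_1,u_2v_2$. Let $L_i$ be the isometry that adds an edge at the $i$-th left vertex and moves that left vertex to the new end. Let $D$ be the operator $D_\delta(z)$ of a single edge between two pins, so that $D^2=1$. The three minimum separators give
\[
T=L_1DL_2+L_1DL_2^*+L_1^*DL_2^* .
\]
The two left vertices of $DL_2\eta$ are adjacent, so $L_1^*DL_2=0$. Therefore $L_1$ and $L=DL_2D$ are isometries with orthogonal ranges, and $T=(L_1+L_1^*)(L+L^*)D$.

The norm of a polynomial in two such isometries and their adjoints is at most its norm for the two creation operators on the full Fock space. Equality holds if some nonzero vector is orthogonal to both ranges \cite{Cuntz}, as $\iota\in\cH_{2,2}$ is. So $c(\alpha)$ is the norm of a product of two free standard semicircular elements, which is $\sqrt{27/4}$ \cite{NS}. Thus $\norm{M_\alpha}=(\frac{3\sqrt3}{2}+o(1))\,n$, matching the edge of the spectrum found in \cite{CP}.
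\end{example}

\begin{example}[Cliques have outliers]\label{ex:clique}
Let $\alpha=K_r$ with $r\ge3$, $U_\alpha=(u)$, $V_\alpha=(v)$, and $u\ne v$. Then $a(\alpha)=0$ and $T=L_\alpha+L_\alpha^*$. Counting peelings gives $L_\alpha^*L_\alpha\eta=(r-2)!\,\eta$, with one exception: if $\eta$ is a single vertex that is not a pin, the factor is $(r-1)!$. So $T/\sqrt{(r-2)!}$ is a direct sum of Jacobi matrices with weights $1,1,\dots$ and, when $k=0$, one with weights $\sqrt{r-1},1,1,\dots$. The latter has norm $(r-1)/\sqrt{r-2}$. Hence
\[
c(K_r)=(r-1)\sqrt{(r-3)!}\,.
\]
The limiting mean spectral distribution has moments $\inp{\iota}{T^p\iota}$, by Lemma~\ref{lem:local} below. It is the semicircle of radius $2\sqrt{(r-2)!}$, which is smaller than $c(K_r)$ for $r\ge4$. The same ratio was found for adjacency matrices of random hypergraphs in \cite{MPT}.
\end{example}

\paragraph{Agenda for the proof.}
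\begin{enumerate}
\item In Section~\ref{sec:mult}, we show that $Q\mapsto T_Q(z)$ respects products.
\item In Section~\ref{sec:lower}, we show that $\cK_k$ is exactly the set of environments that occur in the input. This gives the lower bound.
\item In Section~\ref{sec:upper}, we prove an upper bound whose loss is polynomial in the number of vertices of the shapes.
\item In Section~\ref{sec:proof}, we apply that bound to $(QQ^\top)^q$ and let $q\to\infty$, which removes the loss.
\end{enumerate}

\section{Multiplying graph matrices}\label{sec:mult}

\subsection{Overlaps}

For a proper shape $\gamma$, put $\bM_\gamma=n^{-|\gamma|/2}M_\gamma$. Different proper shapes have disjoint Fourier supports, so these matrix-valued functions are linearly independent for large $n$.

Let $\beta,\gamma$ be proper, with $|V_\beta|=|U_\gamma|$. An \emph{overlap} is an injective map $\mu:X\to V(\gamma)$ such that $V_\beta\subseteq X\subseteq V(\beta)$ and $\mu(V_\beta)=U_\gamma$. Glue the two shapes along $\mu$, cancel doubled edges, and use $U_\beta$ and $V_\gamma$ as the tuples. Let $I$ be the set of isolated middle vertices of the result. By properness, $I\subseteq X$. Let $\gamma_\mu$ be the shape that remains when $I$ is deleted.

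Group the terms of $M_\beta M_\gamma$ according to which vertices receive equal indices. The overlap $\mu$ contributes $(1+O(1/n))\,n^{|I|}M_{\gamma_\mu}$. Since $|\gamma_\mu|=|\beta|+|\gamma|-|X|-|I|$, we obtain
\begin{equation}\label{eq:overlap}
\bM_\beta\bM_\gamma=\sum_\mu(1+O(1/n))\,n^{-|X\setminus I|/2}\,\bM_{\gamma_\mu}.
\end{equation}
The set $X\setminus I$ is a separator of $\beta$. Indeed, on any path from $U_\beta$ to $V_\beta$, the first vertex in $X$ either lies in $U_\beta$ or has an edge that does not cancel. Call $\mu$ \emph{leading} if $|X\setminus I|=s(\beta)$, and put $\bT_\beta\gamma=\sum_{\mu\text{ leading}}\gamma_\mu$. We extend all this notation linearly. Then
\begin{equation}\label{eq:action}
\hM_\beta\bM_\gamma=\bM_{\bT_\beta\gamma}+\sum_\mu O(n^{-1/2})\,\bM_{\gamma_\mu}.
\end{equation}

Fix an environment $z$. For a standard shape of order at most $j$, let $\pi^j(\sigma\circ\delta)$ be $z^\delta\sigma$ if the order equals $j$, and $0$ otherwise.

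\begin{lemma}\label{lem:top}
\begin{enumerate}
\item[(a)] If $S$ is a minimum separator of a proper shape $\beta$, then $\lambda_S\circ\delta_S$ occurs in $\bT_\beta\rho_S$.
\item[(b)] Let $\beta$ be anchored with $a(\beta)\le b$, and let $\gamma$ be standard of order at most $j$. Then $\bT_\beta\gamma$ is a sum of standard shapes of order at most $j+b$, and $\pi^{j+b}\,\bT_\beta\gamma=T^b_\beta(z)\,\pi^j\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be leading and put $S=X\setminus I$. All edges at vertices of $I$ cancel, so $I$ is a union of components of $\beta-S$. It contains every right component and no left one. Thus $\gamma_\mu$ is obtained in three steps.
\begin{enumerate}
\item Choose a minimum separator $S$, and peel $\rho_S$ from $\gamma$.
\item Choose some hanging components of $\beta-S$. Match their vertices with middle vertices of the remaining shape so that the incident edges correspond exactly, and delete those vertices.
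\item Compose on the left with the unmatched part of $\delta_S$, and then with $\lambda_S$.
\end{enumerate}
Conversely, each way of carrying out these steps is one leading overlap. This is because $\lambda_S$ is a stem, so that no vertex of $S$ becomes an isolated middle vertex. The identity peeling proves (a).

For (b), write $\gamma=\sigma\circ\delta$. Step 1 takes place inside $\sigma$. Each set deleted in step 2 is connected, and its outside neighbors are left vertices. It is therefore either a pendant of $\delta$ or a part of the stem whose removal leaves a stem. So the shape remains standard and its order does not grow. Step 3 raises the order by the number of added hanging components that are attached only to pins.

The order therefore reaches $j+b$ exactly when $\gamma$ has order $j$, $a(S)=b$, step 2 is empty, and all hanging components are attached only to pins. These are the terms of $T^b_\beta(z)\pi^j\gamma$.
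\end{proof}

\begin{proposition}\label{prop:product}
Let $\alpha,\alpha'$ be anchored shapes with $|V_\alpha|=|U_{\alpha'}|$, and let $b\ge a(\alpha)$ and $b'\ge a(\alpha')$. There is a combination $\alpha\cdot\alpha'$, possibly zero, with the following properties.
\begin{enumerate}
\item Each shape $\beta$ in it has $|\beta|\le|\alpha|+|\alpha'|$, $s(\beta)\le s(\alpha')$, and $a(\beta)\le b+b'$.
\item $\hM_\alpha\hM_{\alpha'}-\hM_{\alpha\cdot\alpha'}$ is a finite sum of terms $O(n^{-1/2})\hM_\beta$ with $\beta$ proper.
\item $T^{b+b'}_{\alpha\cdot\alpha'}(z)=T^b_\alpha(z)\,T^{b'}_{\alpha'}(z)$ for every environment $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:overlap}, we have $\hM_\alpha\hM_{\alpha'}=\sum_\mu(1+O(1/n))n^{j_\mu/2}\hM_{\beta_\mu}$ for some integers $j_\mu$ and proper shapes $\beta_\mu$. Multiply on the right by $\bM_\gamma$ and expand in the $\bM_{\gamma'}$. By \eqref{eq:action}, the coefficients on the left side are bounded. All terms on the right side are nonnegative. Taking $\gamma=\rho_S$ for a minimum separator $S$ of $\beta_\mu$, we see from Lemma~\ref{lem:top}(a) that $j_\mu\le0$.

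Put $\alpha\cdot\alpha'=\sum_{j_\mu=0}\beta_\mu$. This gives property 2. Letting $n\to\infty$ in the expansion gives $\bT_{\alpha\cdot\alpha'}=\bT_\alpha\bT_{\alpha'}$.

Suppose that $\beta$ occurs in $\alpha\cdot\alpha'$, and let $S$ be any minimum separator of $\beta$. Then $\lambda_S\circ\delta_S$ occurs in $\bT_\alpha\bT_{\alpha'}\rho_S$. By Lemma~\ref{lem:top}(b), it is standard of order at most $b+b'$. So $\beta$ is anchored and $a(\beta)\le b+b'$. Moreover $\bT_{\alpha'}\rho_S\neq0$, so some stem with $s(\alpha')$ pins can be peeled from $\rho_S$. As $\rho_S$ is linked, Lemma~\ref{lem:peel} gives $s(\beta)\le s(\alpha')$. Finally, property 3 follows by applying $\pi^{b+b'}$ to $\bT_{\alpha\cdot\alpha'}\sigma=\bT_\alpha\bT_{\alpha'}\sigma$ for each stem $\sigma$.
\end{proof}

\subsection{Test vectors}

Let $x$ be a $k$-tuple from $[n]$. For a proper shape $\gamma$ and a diagonal shape $\delta$, each with $k$ pins, put
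\[
v_\gamma(x)=n^{k/2}\,\bM_\gamma(\cdot,x),\qquad Y_\delta(x)=\hM_\delta(x,x).
\]
Orthogonality of characters gives $\E|v_\gamma(x)|^2\le|\Aut\gamma|$ and $\E\,Y_\delta(x)^2\le|\Aut\delta|$.

\begin{lemma}\label{lem:local}
Let $\beta,\gamma$ be proper, $\sigma,\sigma'$ stems, $\delta$ diagonal, and $\tau$ a pendant, all with compatible tuples. Then:
\begin{enumerate}
\item[(i)] $\hM_\beta\,v_\gamma(x)\simeq v_{\bT_\beta\gamma}(x)$.
\item[(ii)] $Y_\delta(x)\,v_\sigma(x)\simeq v_{\sigma\circ\delta}(x)$.
\item[(iii)] $\inp{v_\sigma(x)}{v_{\sigma'}(x)}\simeq\inp{\sigma}{\sigma'}$.
\item[(iv)] $Y_\tau(x)Y_\delta(x)\simeq Y_{\tau\circ\delta}(x)+m\,|\Aut\tau|\,Y_{\delta-\tau}(x)$. Here $m$ is the number of copies of $\tau$ in $\delta$, and $\delta-\tau$ has one copy removed.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \eqref{eq:action}. Part (iv) is its special case $\beta=\tau$, $\gamma=\delta$, by the three steps in the proof of Lemma~\ref{lem:top}.

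For (ii), apply \eqref{eq:overlap} to $\bM_\sigma\bM_\delta$. The set $X\setminus I$ contains the $k$ pins, and a term is negligible unless it contains nothing else. In that case $I$ is a union of components of $\sigma-V_\sigma$ that miss $U_\sigma$. Since $\sigma$ is a stem, $I=\emptyset$.

For (iii), apply \eqref{eq:overlap} to the $(x,x)$ entry of $\bM_{\sigma^\top}\bM_{\sigma'}$. Only overlaps that match corresponding pins contribute, and again a term is negligible unless $X\setminus I$ is the set of pins. Then $I$ contains the left vertices of $\sigma$ that are not pins. It is also closed under taking non-pin neighbors, in both $\sigma$ and $\sigma'$. So it contains every non-pin of both stems, and the overlap is an isomorphism.
\end{proof}

\section{Environments and the lower bound}\label{sec:lower}

Fix $k$, a finite set $\mathcal D$ of anchored diagonal shapes with $k$ pins, and $\eps>0$. We say that a $k$-tuple $x$ \emph{realizes} $z$ if $|\ell^{-a(\delta)}Y_\delta(x)-z^\delta|\le\eps$ for all $\delta\in\mathcal D$.

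\begin{proposition}\label{prop:env}
\begin{enumerate}
\item[(a)] With probability $1-n^{-\Omega(1)}$, every $k$-tuple realizes some $z\in\cK_k$.
\item[(b)] For each $z\in\cK_k$, with probability $1-o(1)$, some $k$-tuple realizes $z$.
\end{enumerate}
\end{proposition}

The proof uses an exponential change of measure. For a finite set $\cP$ of pendants, give $\mathbb R^\cP$ the inner product $\inp{z}{z'}=\sum_\tau z_\tau z'_\tau/|\Aut\tau|$, and write $|z|$ for its norm. Put $\zeta(x)=(Y_\tau(x)/\ell)_{\tau\in\cP}$.

\begin{lemma}\label{lem:tilt}
For every $z\in\mathbb R^\cP$ and every tuple $x$, there is a random variable $\Lambda_z\ge0$ that does not depend on the signs of pairs inside $x$, such that $\E\Lambda_z=1$, $\E\Lambda_z^2\le n^{O(1)}$, and w.o.p.
\[
\Lambda_z=(1+o(1))\,n^{\inp{z}{\zeta(x)}-|z|^2/2}.
\]
\end{lemma}
\begin{proof}
Order the pairs $e$. Write $Y_\tau(x)=\sum_ey_{\tau,e}\chi_e$, where $y_{\tau,e}$ depends only on earlier signs. Prescribing an edge fixes the index of a middle vertex, so each $y_{\tau,e}$ is negligible.

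The sum $\sum_ey_{\tau,e}y_{\tau',e}$ consists of those terms of $Y_\tau(x)Y_{\tau'}(x)$ in which the two copies have the same last edge. It includes every pair of identical copies, and no pair whose middle vertices are disjoint. By the proof of Lemma~\ref{lem:local}(iv), all other pairs add up to a negligible polynomial. Their coefficients are nonnegative, so any subsum is negligible too. Hence $\sum_ey_{\tau,e}y_{\tau',e}\simeq\inp{\tau}{\tau'}$.

Now write $\ell^2\inp{z}{\zeta(x)}=\sum_ey_e\chi_e$ in the same way. We have shown that w.o.p.\ $\sum_ey_e^2=\ell^2|z|^2+o(1)$ and $\max_e|y_e|\le n^{-1/4}$. Let $\tilde y_e=y_e$ if $\sum_{e'\le e}y_{e'}^2\le\ell^2|z|^2+1$, and let $\tilde y_e=0$ otherwise. Put
\[
\Lambda_z=\prod_e\frac{\exp(\tilde y_e\chi_e)}{\cosh\tilde y_e}.
\]
Each factor has conditional mean $1$ and conditional second moment $1+\tanh^2\tilde y_e\le\exp(\tilde y_e^2)$. Since $\sum_e\tilde y_e^2\le\ell^2|z|^2+1$ always, we get $\E\Lambda_z=1$ and $\E\Lambda_z^2\le\exp(\ell^2|z|^2+1)$. The last claim follows from $\log\cosh y=y^2/2+O(y^4)$.
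\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:env}]
Let $\cP$ be the set of pendants that occur in $\mathcal D$. By Lemma~\ref{lem:local}(iv) and induction, $Y_\delta(x)$ is the product of the signs of its edges between pins and of its factors $Y_\tau(x)$, plus a polynomial of lower degree in the $Y_\tau(x)$, plus a negligible term. So for small enough $\eta>0$, w.o.p.\ the following holds for all $x$ and all $z\in\cK_k$: if the signs inside $x$ are the $z_{ij}$ and $|\zeta(x)-z|\le\eta$, then $x$ realizes $z$. Here and below we restrict $z$ to $\cP$. We write $z_J$ for its part on the pendants with $J(\tau)\subseteq J$.

Adding or removing pins outside $J(\tau)$ changes an $O(1/n)$ fraction of the terms of $Y_\tau(x)$. The change is negligible, so we may evaluate $Y_\tau$ on any tuple that contains the indices to which $\tau$ is attached.

\smallskip
(a) Fix $J\neq\emptyset$ and $\eta'>0$, and evaluate $\zeta_J$ on the subtuple $x_J$. The set $\{y:|y|>\sqrt{2|J|}+2\eta'\}$ is covered by finitely many half-spaces $\{\inp{u}{y}\ge|u|^2\}$ with $|u|=\sqrt{2|J|}+\eta'$. By Markov's inequality for $\Lambda_u$, each half-space has probability $O(n^{-|u|^2/2})=n^{-|J|-\Omega(1)}$. Take a union bound over $J$ and the at most $n^{|J|}$ subtuples. With probability $1-n^{-\Omega(1)}$, we get $|\zeta_J(x)|\le\sqrt{2|J|}+3\eta'$ for all $x$ and $J$. Then $\zeta(x)/(1+3\eta')$ satisfies \eqref{eq:K}. Choosing $\eta'$ small proves (a).

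\smallskip
(b) By shrinking $z$ slightly and then decreasing $\eta$, we may assume that $|z_J|^2/2+\eta|z_J|<|J|$ for all $J\ne\emptyset$. Let $\mathcal E_x$ be the event that the signs inside $x$ are the $z_{ij}$. It has probability $p=2^{-\binom k2}$. We apply the second moment method to $\sum_xW_x$, where
\[
W_x=\mathbf 1[\mathcal E_x]\;\mathbf 1\big[|\zeta(x)-z|\le\eta\big]\;n^{\inp{z}{\zeta(x)}-|z|^2/2}.
\]
We have $W_x\le n^{O(1)}$ and $\E\Lambda_z^2\le n^{O(1)}$, so we may ignore events of probability $n^{-\omega(1)}$.

The set $\{y:|y-z|>\eta\}$ is covered by finitely many half-spaces $\{\inp{u}{y-z}\ge|u|^2\}$ with $|u|=\eta/2$. When $\zeta(x)$ lies in one of them, $\Lambda_z\le(1+o(1))n^{-|u|^2/2}\Lambda_{z+u}$. So this set contributes $o(1)$ to $\E\Lambda_z$, and $\E W_x=p+o(1)$.

For two tuples $x,x'$, let $J=\{j:x'_j\in x\}$. On the tuple $x\cup x'$, consider all the pendants of $\cP$ placed at $x$, together with those placed at $x'$ that have $J(\tau)\not\subseteq J$. These are pairwise non-isomorphic, since each one of the second kind is attached to an index outside $x$. Let $\Lambda$ be given by Lemma~\ref{lem:tilt} for this family, with the corresponding coordinates of $z$. Bounding the omitted coordinates by means of $|\zeta(x')-z|\le\eta$ gives
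\[
W_xW_{x'}\le(1+o(1))\,n^{|z_J|^2/2+\eta|z_J|}\;\mathbf 1[\mathcal E_x\cap\mathcal E_{x'}]\;\Lambda .
\]
The expectation is at most $p^2+o(1)$ if $J=\emptyset$, and it is $o(n^{|J|})$ otherwise. There are $O(n^{2k-|J|})$ pairs with a given $J$. Hence $\E(\sum W_x)^2\le(1+o(1))(\E\sum W_x)^2$, and some $W_x$ is positive with probability $1-o(1)$.
\end{proof}

\begin{corollary}[Lower bound]\label{cor:lower}
Let $Q$ be a combination, $b\ge a(Q)$, $k\ge0$, and $z\in\cK_k$. For every $\eps>0$, with probability $1-o(1)$,
\[
\ell^{-b}\norm{\hM_Q}\ge\norm{T^b_Q(z)}-\eps .
\]
\end{corollary}
\begin{proof}
Let $u$ be a finite linear combination of stems, of unit length, on which $T^b_Q(z)$ nearly attains its norm. By Lemma~\ref{lem:top}(b),
\[
\bT_Qu=\sum_it_i\,\sigma_i\circ\delta_i\quad\text{with }a(\delta_i)\le b,\qquad T^b_Q(z)u=\sum_{i:\,a(\delta_i)=b}t_i\,z^{\delta_i}\sigma_i .
\]
By Lemma~\ref{lem:local}, w.o.p.\ every $x$ satisfies $|v_u(x)|=1+o(1)$ and $\hM_Qv_u(x)=\sum_it_iY_{\delta_i}(x)v_{\sigma_i}(x)+o(1)$. Moreover, the Gram matrix of the $v_{\sigma_i}(x)$ is within $o(1)$ of that of the $\sigma_i$. Now use Proposition~\ref{prop:env}(b) to choose an $x$ that realizes $z$ accurately enough.
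\end{proof}

\section{An upper bound with polynomial loss}\label{sec:upper}

In this section, $P=\sum w_\beta\,\beta$ is a combination in which every shape has $s(\beta)=k$, $a(\beta)\le b$, and $|\beta|\le m$, where $m\geq1$. Write $|\lambda\rangle\langle\rho|$ for the operator $\eta\mapsto\inp{\rho}{\eta}\lambda$. We define the finite matrix $\Delta_P(z)$ and the number $\kappa(P)$ by
\begin{equation}\label{eq:Delta}
\Delta_P(z)=\sum_\beta w_\beta\sum_{S:\,a(S)=b}z^{\delta_S}\,|\lambda_S\rangle\langle\rho_S|,\qquad\kappa(P)=\max_{z\in\cK_k}\norm{\Delta_P(z)}.
\end{equation}
Here each minimum separator $S$ is taken with all $k!$ of its orderings.

\begin{mdframed}
\begin{proposition}\label{prop:upper}
$\displaystyle\limsup_{n\to\infty}\ \ell^{-b}\,\E\norm{\hM_P}\le2m^k\,\kappa(P)$.
\end{proposition}
\end{mdframed}

\subsection{Smooth singular vectors}

We treat approximate singular vectors of $\hM_P$ as functions of the input. Let $\partial_e\chi_H=\chi_{H\setminus\{e\}}$ if $e\in H$, and let $\partial_e\chi_H=0$ otherwise. Put $\partial_F=\prod_{e\in F}\partial_e$. On $L^2$ of the input, multiplication by $\chi_e$ is the operator $\partial_e+\partial_e^*$.

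\begin{definition}[Smooth functions]
A matrix-valued function $g$ of the input is \emph{smooth} if the following hold.
\begin{enumerate}
\item For every input, $|g|\le1$ and $\sum_{|F|=j}|\partial_Fg|^2\le\plog$ for each fixed $j$.
\item For some $d\le\plog$, the part of $g$ of degree above $d$ has $L^2$ norm $n^{-\omega(1)}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:smooth}
There are smooth $g,g'$ with $\E\norm{\hM_P}\le2\,\E\inp{g'}{\hM_Pg}+o(1)$.
\end{lemma}
\begin{proof}
Let $Z$ be the symmetric matrix with off-diagonal blocks $\hM_P$ and $\hM_P^\top$ and zero diagonal blocks. Its dimension is $N=n^{O(1)}$. We first claim that
\begin{equation}\label{eq:variance}
\E\Big\lVert\sum_e(\partial_eZ)^2\Big\rVert\le\plog .
\end{equation}
For a shape $\beta$, stack the matrices $\partial_eM_\beta$ to form one matrix with rows $(A,e)$. This matrix is a sum over the edges of $\beta$, according to which edge is mapped to $e$. For a fixed edge, let $\beta'$ be obtained by adding its endpoints to $U_\beta$. Up to sign, each row of the summand is a sum of at most two rows of $M_{\beta'}$, and no row is used twice. So the summand has norm at most $\sqrt2\norm{M_{\beta'}}$. Since $s(\beta')\ge s(\beta)$, the claim follows from \eqref{eq:rough} and the same argument for $\beta^\top$.

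Put $\theta=\log^2n$ and $f=\exp(\theta Z)/|\exp(\theta Z)|$. The eigenvalues of $f^2$ form a probability vector with entropy at most $\log N$. Therefore
\[
\inp{f}{Zf}\ge\norm{\hM_P}-\frac{\log N}{2\theta}=\norm{\hM_P}-o(1).
\]
Let $Z'$ and $f'$ be the values of $Z$ and $f$ after $\chi_e$ is flipped. For real $t,t'$ we have $(e^{\theta t}-e^{\theta t'})^2\le\theta^2(t-t')^2(e^{2\theta t}+e^{2\theta t'})$. Expanding in the eigenbases of $Z$ and $Z'$ then gives
\[
|\exp(\theta Z)-\exp(\theta Z')|^2\le\theta^2\tr\big((\exp(2\theta Z)+\exp(2\theta Z'))(Z-Z')^2\big).
\]
For nonzero vectors, $\big|u/|u|-u'/|u'|\big|\le2|u-u'|/\max(|u|,|u'|)$. So $|\partial_ef|^2\le4\theta^2\tr((f^2+f'^2)(\partial_eZ)^2)$. We sum over $e$ and use $\tr f^2=1$ and \eqref{eq:variance}:
\[
\sum_F|F|\,|\hat f(F)|^2=\sum_e\E|\partial_ef|^2\le8\theta^2\,\E\tr\Big(f^2\sum_e(\partial_eZ)^2\Big)\le\plog .
\]

Now let $\tilde f=\sum_Fe^{-t|F|}\hat f(F)\chi_F$, where $t=(\log n)^{-C}$ for a large constant $C$. Then $\E|f-\tilde f|^2\le t\sum_F|F||\hat f(F)|^2$. The part of $\tilde f$ of degree above $t^{-1}\log^2n$ has norm $n^{-\omega(1)}$.

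Fix an input $\chi$. Let $\chi'_e$ be independent signs with means $e^{-t}\chi_e$, and write $\chi'_e=e^{-t}\chi_e+\sqrt{1-e^{-2t}}\,\xi_e$. The products $\xi_F$ are orthonormal, and multilinearity gives $f(\chi')=\sum_F(e^{2t}-1)^{|F|/2}\,\xi_F\,\partial_F\tilde f(\chi)$. Since $|f(\chi')|=1$, Parseval's identity yields
\[
\sum_F(e^{2t}-1)^{|F|}\,|\partial_F\tilde f(\chi)|^2=1 .
\]
Thus $\tilde f$ is smooth. By Cauchy--Schwarz and \eqref{eq:rough}, for large $C$,
\[
\big|\E\inp{f}{Zf}-\E\inp{\tilde f}{Z\tilde f}\big|\le2\,\E\big[\norm{Z}\,|f-\tilde f|\big]=o(1).
\]
We take $g'$ and $g$ to be the two blocks of rows of $\tilde f$.
\end{proof}

\subsection{Factoring at the minimum separators}

Write $g_A$ for the row of $g$ indexed by the tuple $A$. For a stem $\sigma$ with $k$ pins and a $k$-tuple $x$, put
\[
(\nabla_\sigma g)_x=n^{-(|\sigma|-k)/2}\sum_{\substack{\phi:V(\sigma)\to[n]\text{ injective}\\ \phi(V_\sigma)=x}}\partial_{\phi(E(\sigma))}\,g_{\phi(U_\sigma)} .
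\]
Every vertex of $\sigma$ is a left vertex or lies on an edge. So $\phi(U_\sigma)$ and $\phi(E(\sigma))$ determine $\phi$ up to $O(1)$ choices. For smooth $g$, Cauchy--Schwarz therefore gives
\begin{equation}\label{eq:pointwise}
\sum_x|(\nabla_\sigma g)_x|^2\le\plog\qquad\text{for every input.}
\end{equation}

In the next two proofs we work in the orthonormal basis $\mathbf e_A\chi_H$, whose elements we denote by $(A,H)$. All operators involved have norm $n^{O(1)}$, so we may replace a smooth function by its part of degree at most $d$. We use the Schur test: a sum of matrix units with at most $R$ in each row and at most $R'$ in each column has norm at most $\sqrt{RR'}$.

\begin{lemma}\label{lem:factor}
For an anchored shape $\beta$ and smooth $g,g'$,
\[
\E\inp{g'}{\hM_\beta g}=\sum_S\E\sum_xY_{\delta_S}(x)\,\big\langle(\nabla_{\lambda_S}g')_x,(\nabla_{\rho_S}g)_x\big\rangle+o(1).
\]
Here $S$ ranges over the minimum separators, each with any one ordering.
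\end{lemma}
\begin{proof}
Substitute $\chi_e=\partial_e^*+\partial_e$. Then $M_\beta$ becomes a sum, over all splits $E(\beta)=E_L\sqcup E_R$, of the operators
\begin{equation}\label{eq:split}
\sum_{\phi\text{ injective}}\mathbf e_{\phi(U_\beta)}\mathbf e_{\phi(V_\beta)}^\top\prod_{e\in E_L}\partial^*_{\phi(e)}\prod_{e\in E_R}\partial_{\phi(e)} .
\end{equation}
Let $X_L$ consist of $U_\beta$ and the endpoints of $E_L$. Let $X_R$ consist of $V_\beta$ and the endpoints of $E_R$. These two sets cover $V(\beta)$.

The term $\phi$ acts nontrivially on $(B,H)$ only if $\phi(X_R)$ lies among the indices that appear in $B$ and $H$. So on degree at most $d$, each column has at most $n^{|\beta|-|X_R|}\plog$ terms. Likewise, each row has at most $n^{|\beta|-|X_L|}\plog$ terms. The norm of \eqref{eq:split} on degree at most $d$ is thus at most
\begin{equation}\label{eq:schur}
n^{(|\beta|-|X_L\cap X_R|)/2}\,\plog .
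\end{equation}
This argument also applies to shapes with repeated edges.

The set $X_L\cap X_R$ is a separator, because the first vertex in $X_R$ on any path from $U_\beta$ to $V_\beta$ lies in $X_L$. By \eqref{eq:schur}, a split contributes $o(1)$ to $\hM_\beta$ unless this separator is minimum. Call a split \emph{$S$-compatible} if $E(\lambda_S)\subseteq E_L$ and $E(\rho_S)\subseteq E_R$. An $S$-compatible split has $X_L\cap X_R\supseteq S$. Conversely, suppose that $X_L\cap X_R=S$. Then the edges meeting any one component of $\beta-S$ are all on the same side, so the split is $S$-compatible.

Up to $o(1)$, we may therefore sum over $S$ and over the $S$-compatible splits. For a given $S$, the result is
\[
n^{-(|\beta|-|S|)/2}\sum_{\phi\text{ injective}}\mathbf e_{\phi(U_\beta)}\mathbf e_{\phi(V_\beta)}^\top\;\partial^*_{\phi(E(\lambda_S))}\,\chi_{\phi(E(\delta_S))}\,\partial_{\phi(E(\rho_S))} .
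\]
The term for $S$ in the lemma is the bilinear form of this same sum, except that $\phi$ need only be injective on each of the three parts. Group the additional maps according to which vertices they identify, and expand $\chi_{\phi(E(\delta_S))}$. Each group is an operator of the form \eqref{eq:split} for a shape with fewer than $|\beta|$ vertices, possibly with repeated edges, in which $X_L\cap X_R$ still contains $S$. By \eqref{eq:schur}, it contributes $o(1)$.
\end{proof}

\subsection{Counting stems}

There are very many stems with at most $m$ vertices. The next lemma rests on the fact that only polynomially many of them can be peeled from any one graph.

\begin{lemma}\label{lem:count}
Let $g$ be smooth, with rows indexed by $r$-tuples. Summing over the stems $\sigma\in\cH_{r,k}$ with $|\sigma|\le m$,
\[
\sum_\sigma\frac1{|\Aut\sigma|}\,\E\sum_x|(\nabla_\sigma g)_x|^2\le m^k+o(1).
\]
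\end{lemma}
\begin{proof}
A term of $\nabla_\sigma$ is a pair $(\phi,H)$ with $\phi(E(\sigma))\subseteq H$. It sends $(\phi(U_\sigma),H)$ to $(\phi(V_\sigma),H\setminus\phi(E(\sigma)))$. Call the term \emph{clean} if no edge of $H\setminus\phi(E(\sigma))$ meets the image of a non-pin.

On degree at most $d$, each column has at most $\plog$ terms, and each row has $O(d\,n^{|\sigma|-k-1})$ terms that are not clean. After normalization, the terms that are not clean therefore form an operator of norm $o(1)$.

Each row has at most $n^{|\sigma|-k}$ clean terms. By Cauchy--Schwarz, the clean part of $\nabla_\sigma g$ has squared $L^2$ norm at most
\[
\sum_{A,H}N_\sigma(A,H)\,|\hat g_A(H)|^2,
\]
where $N_\sigma(A,H)$ is the number of clean terms in the column $(A,H)$. Since $\E|g|^2\le1$, it remains to show that $\sum_\sigma N_\sigma(A,H)/|\Aut\sigma|\le m^k$.

Take a clean term with $\phi(V_\sigma)=x$. Run breadth-first search in $H$ from $A$, breaking ties by index, and do not explore the edges at vertices of $x$. Since $\sigma$ is a stem and the term is clean, the search finds exactly the vertices and edges of $\phi(\sigma)$. So $x$ determines $\sigma$, and it determines $\phi$ up to an automorphism. The sum therefore equals the number of tuples $x$ that arise.

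The search visits at most $m$ vertices. If we know the steps at which it visits $x_1,\dots,x_k$, we can replay it and recover $x$. Hence at most $m^k$ tuples arise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $g,g'$ from Lemma~\ref{lem:smooth}. Put $u_x=\sum_{|\sigma|\le m}\sigma\otimes(\nabla_\sigma g)_x/|\Aut\sigma|$, and define $u'_x$ from $g'$ in the same way. Lemma~\ref{lem:count} says that $\E\sum_x|u_x|^2\le m^k+o(1)$, and likewise for $u'_x$. By Lemma~\ref{lem:factor},
\[
\E\inp{g'}{\hM_Pg}=\frac1{k!}\,\E\sum_x\inp{u'_x}{(\Delta_x\otimes\mathrm{Id})u_x}+o(1),\qquad\Delta_x=\sum_\beta w_\beta\sum_SY_{\delta_S}(x)\,|\lambda_S\rangle\langle\rho_S|,
\]
where $S$ now ranges over all ordered minimum separators.

Fix $\eps>0$. By Proposition~\ref{prop:env}(a), we have $\max_x\norm{\Delta_x}\le\ell^b(\kappa(P)+\eps)$ outside an event $\mathcal B$ of probability $n^{-\Omega(1)}$. By Cauchy--Schwarz, the inputs outside $\mathcal B$ contribute at most $\ell^b(\kappa(P)+\eps)(m^k+o(1))$. By \eqref{eq:pointwise}, the inputs in $\mathcal B$ contribute at most $\plog\cdot\E[\mathbf 1_{\mathcal B}\max_x\norm{\Delta_x}]$. This is $o(1)$ by \eqref{eq:rough}, because $\max_x|Y_\delta(x)|=\norm{\hM_\delta}$.
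\end{proof}

\section{Proving the norm asymptotics (Theorems~\ref{thm:main} and~\ref{thm:all})}\label{sec:proof}

\subsection{Bounding the finite matrix by the limiting operator}

Let $P$ be a combination whose shapes have $a(\beta)\le b$ and $|\beta|\le m$. Let $P_k$ be its part with $s(\beta)=k$, and let $P_{\le k}=P_0+\dots+P_k$.

\begin{lemma}\label{lem:extract}
For every $z\in\cK_k$, we have $\norm{\Delta_{P_k}(z)}\le(1+\sqrt m)^k\,\big\lVert T^b_{P_{\le k}}(z)\big\rVert$.
\end{lemma}
\begin{proof}
Write $\Delta$ and $T$ for the two operators. The rows and columns of $\Delta$ are supported on linked stems with $k$ pins and at most $m$ vertices. Let $\lambda,\rho$ be two such stems. For each $\lambda$, fix $k$ disjoint paths from $U_\lambda$ to the pins. Let $p_j$ be the vertex before pin $j$ on its path, if that path has positive length.

By Lemma~\ref{lem:peel}, $\inp{\lambda}{T\rho}$ is a weighted sum of \emph{configurations}. A configuration consists of a pair $(\beta,S)$, a peeling $\phi'$ of $\lambda_S$ from $\lambda$, a peeling $\phi$ of $\rho_S$ from $\rho$, and an isomorphism from $\rho/\phi$, with the edges toggled by $D_{\delta_S}(z)$, to $\lambda/\phi'$. Its weight is $w_\beta$ times the scalar given by $D_{\delta_S}(z)$.

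The set $\phi'(S)$ is a separator of $\lambda$ of size at most $k$. So $|S|=k$, and $\phi'(S)$ has exactly one vertex on each of the fixed paths. The peeling deletes the part of the path before that vertex and keeps the rest. Hence pin $j$ lies outside $\phi'(S)$ if and only if $p_j$ exists and survives the peeling.

If all pins lie in $\phi'(S)$, then the stem $\lambda/\phi'$ consists of the pins alone, listed in some order. The total weight of these configurations is exactly $\inp{\lambda}{\Delta\rho}$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
\inp{\lambda}{\Delta\rho}=\sum_{J\subseteq[k]}(-1)^{|J|}\,t_J(\lambda,\rho),
\end{equation}
where $t_J$ is the total weight of the configurations in which $p_j$ exists and survives for every $j\in J$.

To express $t_J$ through $T$, we protect vertices from being peeled. Given a stem $\gamma$ and a tuple $y=(y_j)_{j\in J}$ of non-pins, form the stem $\gamma[y]$ by adding, for each $j$, a set of $m+j$ new vertices that form a clique with $y_j$. A peeling of $\lambda_S$ or $\rho_S$ deletes only vertices of degree less than $m$. So its peelings from $\gamma[y]$ are exactly its peelings from $\gamma$ in which all the $y_j$ survive.

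If $|\gamma|\le m$, then the added cliques can be recognized by their sizes. Also, $y_j$ is the only vertex of its clique that is a left vertex or has a neighbor outside the clique. So for stems with at most $m$ vertices,
\[
\inp{\gamma[y]}{\gamma'[y']}=K\cdot\#\{\text{isomorphisms }\gamma\to\gamma'\text{ that send }y\text{ to }y'\},\qquad K=\prod_{j\in J}(m+j)!\,.
\]
Define $\Phi_J\lambda=K^{-1/2}\lambda[(p_j)_{j\in J}]$, or $0$ if one of these $p_j$ does not exist. Define $\Psi_J\rho=K^{-1/2}\sum_y\rho[y]$. The last two paragraphs show that
\[
t_J(\lambda,\rho)=\inp{\Phi_J\lambda}{T\,\Psi_J\rho}.
\]
Both maps send distinct stems to orthogonal vectors. Moreover, $\inp{\Phi_J\lambda}{\Phi_J\lambda}\le|\Aut\lambda|$ and $\inp{\Psi_J\rho}{\Psi_J\rho}\le m^{|J|}|\Aut\rho|$. So the bilinear form $t_J$ has norm at most $m^{|J|/2}\norm T$. Summing over $J$ in \eqref{eq:ie} proves the lemma.
\end{proof}

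\subsection{Proof for anchored shapes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=s(Q)$ and $a=a(Q)$. First let $P$ be any combination whose shapes have $s(\beta)\le s$, $a(\beta)\le b$, and $|\beta|\le m$. Define the seminorm $\nu$ and the number $\Gamma$ by
\[
\nu(P)=\max_{k\le s}\max_{z\in\cK_k}\norm{T^b_P(z)},\qquad\Gamma=2m^s(1+\sqrt m)^s .
\]
Corollary~\ref{cor:lower}, Proposition~\ref{prop:upper}, and Lemma~\ref{lem:extract}, in that order, give
\[
\nu(P_k)\le\limsup_n\ell^{-b}\,\E\norm{\hM_{P_k}}\le2m^k\kappa(P_k)\le\Gamma\,\nu(P_{\le k}).
\]
It follows that $\nu(P_{\le k-1})\le(1+\Gamma)\nu(P_{\le k})$. By downward induction, $\nu(P_{\le k})\le(1+\Gamma)^{s-k}\nu(P)$. Summing over $k$, and using Corollary~\ref{cor:lower} once more, we obtain
\begin{equation}\label{eq:chain}
\nu(P)\le\limsup_n\ell^{-b}\,\E\norm{\hM_P}\le\sum_{k=0}^s2m^k\kappa(P_k)\le(1+\Gamma)^{s+1}\,\nu(P).
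\end{equation}

Now fix $q$ and take $P=(Q\cdot Q^\top)^q$, using the bilinear extension of the product in Proposition~\ref{prop:product}. That proposition allows us to take $b=2qa$ and $m=2qv$, where $v\ge1$ bounds the number of vertices of each shape in $Q$. It also gives $T^b_P(z)=(T^a_Q(z)T^a_Q(z)^*)^q$, so $\nu(P)=c(Q)^{2q}$. By \eqref{eq:rough} and H\"older's inequality, $\E\lVert(\hM_Q\hM_Q^\top)^q-\hM_P\rVert=o(1)$. Thus \eqref{eq:chain} shows that $R_n=\ell^{-a}\norm{\hM_Q}$ satisfies
\[
\limsup_n\,(\E R_n^p)^{1/p}\le(1+\Gamma)^{(s+1)/2q}\,c(Q)\qquad\text{whenever }1\le p\le2q .
\]
Since $\Gamma$ grows polynomially in $q$, the right side tends to $c(Q)$ as $q\to\infty$.

By Corollary~\ref{cor:lower}, $\E(c(Q)-R_n)_+\to0$. Hence $\E|R_n-c(Q)|=\E R_n-c(Q)+2\,\E(c(Q)-R_n)_+\to0$. All moments of $R_n$ are bounded, so the convergence holds in every $L^p$.

It remains to show that $c(Q)>0$. Apply \eqref{eq:chain} with $P=Q$ and $b=a$, and choose $k$ so that $Q_k$ contains a shape with $a(\beta)=a$. The triple $(\lambda_S,\delta_S,\rho_S)$ determines $\beta$, and distinct monomials $z^\delta$ are linearly independent functions on $\cK_k$. So the terms of \eqref{eq:Delta} cannot cancel identically. Hence $\kappa(Q_k)>0$, and $c(Q)>0$.
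\end{proof}

\begin{remark}[Computing the constant]
For $P=(Q\cdot Q^\top)^q$, put $\kappa_q=\sum_k2m^k\kappa(P_k)$. Each $\kappa(P_k)$ is the maximum of the norm of an explicit finite polynomial matrix over a compact semialgebraic set. By \eqref{eq:chain},
\[
(1+\Gamma)^{-(s+1)/2q}\,\kappa_q^{1/2q}\le c(Q)\le\kappa_q^{1/2q}.
\]
So a finite computation gives $c(Q)$ with a certified relative error of $O(\log q/q)$.
\end{remark}

When there are no logarithms, we obtain a form of strong convergence.

\begin{corollary}
Let $\alpha_1,\dots,\alpha_t$ be anchored shapes with $r$ left vertices, $r$ right vertices, and $a(\alpha_i)=0$. For every real noncommutative polynomial $p$, in probability,
\[
\norm{p(\hM_{\alpha_1},\dots,\hM_{\alpha_t})}\longrightarrow\max_{k\le r}\max_{z\in\cK_k}\norm{p\big(T^0_{\alpha_1}(z),\dots,T^0_{\alpha_t}(z)\big)}.
\]
\end{corollary}
\begin{proof}
Use Proposition~\ref{prop:product} to turn the polynomial into a combination $Q$ with $a(Q)=0$. If $Q=0$, both sides vanish in the limit. Otherwise apply Theorem~\ref{thm:main}. By Corollary~\ref{cor:lower}, allowing $k>s(Q)$ does not increase the maximum.
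\end{proof}

\subsection{The case of shapes that are not anchored}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The isolated middle vertices multiply the matrix by the scalar $(1+O(1/n))n^h$, so we may assume that $h=0$. Regard the components outside $\alpha_0$ as a diagonal shape $\delta$ with no pins. We have $s(\alpha)=s(\alpha_0)=:s$ and $a(\alpha)=a(\alpha_0)$.

Expand the product of the scalar $Y_\delta$ with $\hM_{\alpha_0}$ as in \eqref{eq:overlap}. Here we glue a set $X\subseteq V(\alpha_0)$ into $V(\delta)$, cancel doubled edges, and delete the set $I$ of isolated middle vertices to get a shape $\beta$. The empty set $X$ gives $\hM_\alpha$. Every other gluing gives
\[
O\big(n^{(s-s(\beta)-|X\setminus I|)/2}\big)\,\hM_\beta .
\]
For these gluings $X\setminus I\neq\emptyset$, since otherwise $X$ would be a union of components of $\alpha_0$ that miss both tuples.

Take $s$ disjoint paths from left to right in $\alpha_0$. A path that loses an edge contains two vertices of $X\setminus I$, namely the start of its first lost edge and the end of its last one. So $s(\beta)\ge s-|X\setminus I|/2$, and the exponent above is at most $-1/4$. By \eqref{eq:rough}, $\lVert\hM_\alpha-Y_\delta\hM_{\alpha_0}\rVert\to0$ in every $L^p$.

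Lemma~\ref{lem:local}(iv) is the Hermite recurrence. So by induction,
\[
Y_\delta\simeq\prod_\tau|\Aut\tau|^{m_\tau/2}\,\mathrm{He}_{m_\tau}\big(Y_\tau/\sqrt{|\Aut\tau|}\big).
\]
This holds for all multiplicities, and $\E Y_\delta=0$ unless all of them vanish. Therefore the joint moments of the variables $Y_\tau/\sqrt{|\Aut\tau|}$ converge to those of independent standard Gaussians, as in \cite{Janson}. The theorem now follows from Theorem~\ref{thm:main} for $\alpha_0$.
\end{proof}

\section{Conclusion and further studies}

We have determined the first-order asymptotics of $\norm{M_\alpha}$ for every fixed shape on $G(n,1/2)$. Minimum separators give the power of $n$, and hanging components give the power of $\log n$. The constant comes from the way the two halves of the shape act on stems, in the most favorable environment that the input contains.

Several questions remain. Our argument lets $n\to\infty$ before $q\to\infty$, so it gives no rate of convergence and does not cover shapes that grow with $n$. We have not treated the generalized graph matrices of \cite{AMP}, which allow several vertex types, hyperedges, and other input distributions. Finally, it would be interesting to characterize the shapes with $a(\alpha)=0$ for which $c(\alpha)$ equals the edge of the limiting spectrum.

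\end{document}
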